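\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
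\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Points of low degree on twisted Fermat curves]{On Mordell--Weil groups and points of low degree\\on twisted Fermat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq5$ be a regular prime, let $\ell$ be a prime that is a primitive root modulo $p^2$ and let $c=p^2\ell^k$ with $1\leq k\leq p-1$. We prove that $x^p+y^p=cz^p$ has no solution with $z\neq0$ in any number field of degree at most $(3p-1)/4$, while it has infinitely many of degree at most $p-1$. The main step is to show that the Jacobian of $y^2=4cx^p+1$ has Mordell--Weil group of order $p$ and trivial $p$-primary Shafarevich--Tate group over the $p$-th cyclotomic field. To this end we carry out Faddeev's descent for all quotients of a Fermat curve twisted by a multiple of $p$. In contrast with twists prime to $p$, whose Selmer groups have dimension at least about $p/4$ when $p$ is regular and the other bad primes have even order modulo $p$, the local condition at $p$ turns out to be governed by the CM type. We also obtain results for the other even powers of $p$, and we show that $x^p+y^p=pz^p$ has only the trivial solution in every quadratic field.
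\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq5$ be a prime number, let $c$ be a positive integer free of $p$-th powers and consider the twisted Fermat curve
\[ X_c:\quad x^p+y^p=cz^p. \]
The lines through the rational point $(1:-1:0)$ cut out on $X_c$ infinitely many points of degree at most $p-1$. By a theorem of Debarre and Klassen (\cite{DK}), if $p\geq7$, then the points of smaller degree are finite in number. Their proof relies on a theorem of Faltings and leaves open the problem of finding these points. The purpose of this article is to solve this problem in all degrees up to about $3p/4$, for every regular $p$ and an explicit infinite set of coefficients $c$.

For $c=1$, Gross and Rohrlich found the points of degree at most $(p-1)/2$ when $p\in\{5,7,11\}$ (\cite{GR}), and their results for $p\in\{5,7\}$ were extended in \cite{KT} and \cite{Tz}; see \cite{Kh} for recent work, which again concerns small exponents. The results that cover large exponents fix the field instead. Thus, Maillet and D\'enes studied rational points on $X_c$ for regular $p$ by Kummer's method (\cite{Mai}, \cite{Den}), the modular method applies to certain number fields when $p$ is large in terms of the field (see, \emph{e.g.}, \cite{FS}, \cite{SS}), and Diaconu and Tian showed that infinitely many twists have no non-trivial point over a suitable given totally real field (\cite{DT}). The twists in \cite{DT} come from a non-vanishing theorem for $L$-functions and are not explicit.

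To treat all fields of small degree at once, one wants a quotient of the Jacobian of $X_c$ with finite Mordell--Weil group. Let $\zeta$ be a primitive $p$-th root of unity and set $K:=\Q(\zeta)$, $\lambda:=1-\zeta$. Up to isogeny, this Jacobian is a product of $p-2$ abelian varieties with complex multiplication by $\Z[\zeta]$, whose ranks can be bounded by a descent along $\lambda$. Two invariants enter the bounds:
\begin{itemize}
\item the number $t(c)$ of primes of $K$ that divide $c$ but not $p$;
\item the $p$-rank $\rho$ of the class group of $K$, which is $0$ precisely when $p$ is regular.
\end{itemize}
The descent was performed by Faddeev for $c=1$ (\cite{Fad}; \emph{cf.} also \cite{McC92}) and by Shu for $c$ prime to $p$ (\cite{Shu}); see \cite{St} for related results on hyperelliptic curves. Shu bounds the dimension of the Selmer group by $t(c)+2\rho+(p-3)/4$, and his exact formula for regular primes shows that the term $p/4$ is really there. In that setting, then, the descent does not yield a finite Mordell--Weil group once $p$ is large.

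Our first result says that the picture changes when $p$ divides $c$.

\begin{theoremA}
Suppose that $\ord_p(c)=2$ and let $J$ be the Jacobian of the curve $y^2=4cx^p+1$.
\begin{enumerate}
\item For every prime $p\geq5$, one has $\rank_\Z J(\Q)+\dim_{\F_p}\Sha(J/K)[\lambda]\leq t(c)+2\rho+1$.
\item If $p$ is regular and $c=p^2\ell^k$, where $1\leq k\leq p-1$ and the prime $\ell$ is a primitive root modulo $p^2$, then $J(\Q)=J(K)\simeq\Z/p\Z$ and the $p$-primary parts of $\Sha(J/\Q)$ and $\Sha(J/K)$ are trivial.
\end{enumerate}
\end{theoremA}

This is proved in \S\ref{A-subsec} as a special case of Theorems \ref{bound-thm} and \ref{exact-thm}, which apply to every factor of the Jacobian of $X_c$ and every value of $\ord_p(c)$ between $1$ and $p-1$. We use it to obtain our main Diophantine result.

\begin{theoremB}
Let $p\geq5$ be a regular prime, let the prime $\ell$ be a primitive root modulo $p^2$ and let $1\leq k\leq p-1$. Let $L$ be a number field such that
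\[ [L:\Q]\leq\frac{3p-1}{4}\qquad\text{or}\qquad[L(\zeta):\Q(\zeta)]\leq\frac{p-1}{2}. \]
Then every solution in $L$ of the equation $x^p+y^p=p^2\ell^kz^p$ has $z=0$.
\end{theoremB}

Nothing is assumed about the signature, class number or ramification of $L$. The first bound is best possible for $p\in\{5,7\}$, and for no $p$ can it be replaced by $p-1$. Theorems A and B may be viewed as extensions to all regular primes of the classical theorem of P\'epin and Sylvester that $9\ell$ and $9\ell^2$ are not sums of two rational cubes if $\ell\equiv5,11\pmod{18}$ (\emph{cf.} \cite{Syl}).

For other powers of $p$ we do not know the rank, but we still obtain the following.

\begin{theoremC}
Let $p\geq5$ be a regular prime and let the prime $\ell$ be a primitive root modulo $p^2$.
\begin{enumerate}
\item If $m\geq2$ is even and $0\leq k\leq p-1$, then $x^p+y^p=p^m\ell^kz^p$ has no solution with $z\neq0$ in any number field of degree at most $(p-3)/m$.
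\item The equation $x^p+y^p=pz^p$ has no solution with $z\neq0$ in any quadratic field.
\end{enumerate}
\end{theoremC}

Let us outline the proofs. All factors of the Jacobians of all the curves $X_c$ are congruent modulo $\lambda$, in the sense that their $\lambda$-torsion is $\mu_p$. Their Selmer groups therefore lie in the single group $K^\times/K^{\times p}$ and differ only in their local conditions. A unit of $\Q_p(\zeta)$ has, modulo $p$-th powers, a \emph{level} in the filtration by higher unit groups, and real units have even level. Our key observation (Theorem \ref{local-thm}) is that if $m=\ord_p(c)$ is prime to $p$, then the levels allowed by the local condition at $p$ are the residues of $-mh$ modulo $p$, with $h$ running over the CM type. For $m=2$ and a hyperelliptic factor all these levels are odd. No real unit that is non-trivial at $p$ can then belong to the Selmer group, and Theorem A follows.

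The second range in Theorem B is deduced from Theorem A by the Riemann--Roch argument used in \cite{GR} (\S\ref{relative-subsec}). The first range goes beyond the genus of the hyperelliptic quotient and needs a further idea: $X_c$ maps to this quotient in two ways, and we compare the two maps $p$-adically (\S\ref{absolute-subsec}). Theorem C comes from a Chabauty-type argument in which the level of a Kummer class is read off from abelian integrals (Section \ref{other-sec}).

Finally, we state what is not proved. For $p\geq11$ we do not treat the degrees $d$ with $(3p-1)/4<d\leq p-2$. Our method needs $p$ to divide $c$, so it says nothing about the untwisted Fermat curve. Apart from part (1) of Theorem A, the three theorems above require $p$ to be regular.

\subsection{Notation and conventions}

Throughout, $p\geq5$ is a prime and $g:=(p-1)/2$. For $n\in\Z$ we write $\langle n\rangle\in\{0,\dots,p-1\}$ for the residue of $n$ modulo $p$. From now on $c$ is a positive integer that is free of $p$-th powers and \emph{divisible by $p$}, and we put $m:=\ord_p(c)$, so that $1\leq m\leq p-1$.

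We set $\cO:=\Z[\zeta]$ and $\p:=\lambda\cO$, and we view the completion $K_\p$ inside a fixed algebraic closure $\bar\Q_p$ of $\Q_p$. On $\bar\Q_p$ we use the valuation $v$ with $v(\lambda)=1$; thus, $v(p)=p-1$ and
\begin{equation} \label{vc-eq}
v(c)=(p-1)m\equiv-m\not\equiv0\pmod p.
\end{equation}
In particular, $[K(\sqrt[p]{c}):K]=p$. We fix $\gamma\in\bar\Q_p$ with $\gamma^p=c$. Dimensions are taken over $\F_p$. If complex conjugation acts on an $\F_p$-vector space $M$, then $M^\pm$ denotes its $\pm1$-eigenspace. Linear equivalence of divisors is written $\sim$.

\section{Fermat quotients and descent}

In this section we introduce the quotients of $X_c$ and collect the standard facts about descent that we need.

\subsection{Fermat quotients}

For $1\leq s\leq p-2$, let $C_s$ be the smooth projective curve over $\Q$ with affine equation
\[ cw^p=u(1-u)^s. \]
The function $u$ has degree $p$ and is totally ramified above $0$, $1$, $\infty$ and unramified elsewhere, so $C_s$ has genus $g$. The points $P_0,P_1,P_\infty\in C_s(\Q)$ above $0$, $1$, $\infty$ are the \emph{cusps}. One has
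\[ \dv(u)=p(P_0-P_\infty),\quad\dv(1-u)=p(P_1-P_\infty),\quad\dv(w)=P_0+sP_1-(s+1)P_\infty. \]
There is a non-constant morphism $\varphi_s:X_c\rightarrow C_s$ over $\Q$ given by
\begin{equation} \label{phi-eq}
u=c\Bigl(\frac zx\Bigr)^{p},\qquad1-u=\Bigl(-\frac yx\Bigr)^{p},\qquad w=\frac zx\Bigl(-\frac yx\Bigr)^{s}.
\end{equation}
Since $X_c$ is smooth over $\Z[1/c]$, the Jacobian $J_s$ of $C_s$ has good reduction outside $c$.

The automorphism $(u,w)\mapsto(u,\zeta w)$ makes $\cO$ act on $J_s$ over $K$. The endomorphism $\lambda$ is an isogeny of degree $p$. Its kernel is generated by the class $\kappa\in J_s(\Q)$ of $P_1-P_0$, which is non-zero and fixed by $\zeta$. The group $\Gal(K/\Q)$ acts semilinearly on the $K$-vector space $J_s(K)\otimes\Q$, so Galois descent gives $\rank_\cO J_s(K)=\rank_\Z J_s(\Q)$. As $J_s(K)[\lambda]$ has order $p$, it follows that
\begin{equation} \label{rank-eq}
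\dim J_s(K)/\lambda J_s(K)=\rank_\Z J_s(\Q)+1.
\end{equation}

\subsection{Descent along $\lambda$}

\subsubsection{The Kummer map}

We use the following well-known description of the connecting homomorphism attached to $\lambda$; see \cite{Fad}, \cite[\S2]{Sch} or \cite[\S4]{Shu}.

\begin{proposition} \label{kummer-prop}
There is an isomorphism $J_s[\lambda]\simeq\mu_p$ over $K$ such that, for every field $F\supset K$, the injective connecting homomorphism
\[ \delta_F:J_s(F)/\lambda J_s(F)\longrightarrow H^1(F,\mu_p)=F^\times/F^{\times p} \]
sends the class of an $F$-rational divisor $\sum_in_iQ_i$ of degree $0$, with all $Q_i\notin\{P_1,P_\infty\}$, to $\prod_i\bigl(1-u(Q_i)\bigr)^{n_i}$.
\end{proposition}

Since $C_s$ has a rational point, every element of $J_s(F)$ is represented by such a divisor. The Selmer group $\Sel(J_s/K)$ consists of the classes in $K^\times/K^{\times p}$ that lie in the image of $\delta_{K_\q}$ for every finite prime $\q$ of $K$. It sits in an exact sequence
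\begin{equation} \label{selmer-eq}
0\longrightarrow J_s(K)/\lambda J_s(K)\xrightarrow{\ \delta_K\ }\Sel(J_s/K)\longrightarrow\Sha(J_s/K)[\lambda]\longrightarrow0.
\end{equation}
Both $C_s$ and $u$ are defined over $\Q$, so $\Sel(J_s/K)$ and the image of $\delta_{K_\p}$ are stable under complex conjugation.

\begin{lemma} \label{kappa-lemma}
$\delta_F(\kappa)^s=c$ in $F^\times/F^{\times p}$.
\end{lemma}

\begin{proof}
Choose $f\in\Q(C_s)$ with a simple zero at $P_1$ and neither a zero nor a pole at $P_\infty$. The divisor $P_1-P_0-\dv(f)$ represents $\kappa$ and avoids $P_1$ and $P_\infty$. Since $1-u(P_0)=1$, Weil reciprocity for the tame symbols of $1-u$ and $f$ gives
\[ \delta_F(\kappa)=\pm\frac{1-u}{f^p}(P_1)\cdot f(P_\infty)^p. \]
Now $(1-u)^s/f^{ps}=cu^{-1}(w/f^s)^p$, where $u(P_1)=1$ and $w/f^s$ is regular and non-zero at $P_1$.
\end{proof}

\subsubsection{Local conditions}

\begin{lemma} \label{size-lemma}
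Let $\q$ be a finite prime of $K$.
\begin{enumerate}
\item If $\q\nmid c$, then every class in the image of $\delta_{K_\q}$ has valuation divisible by $p$.
\item If $\q\mid c$ and $\q\neq\p$, then the image of $\delta_{K_\q}$ is generated by $c$.
\item The image of $\delta_{K_\p}$ has dimension $g+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $J_s$ has good reduction at $\q$ and $\q\nmid p$, so the image consists of unramified classes. For non-zero $\alpha\in\cO$, let $q(\alpha)$ be the order of the cokernel of $\alpha$ on $J_s(K_\q)$ divided by the order of its kernel. The function $q$ is multiplicative. Moreover, $J_s(K_\q)$ has a subgroup of finite index isomorphic to $\cO_\q^g$, so $q(\lambda)^{p-1}=q(p)=\#(\cO_\q/p\cO_\q)^g$. The kernel of $\lambda$ has order $p$, hence the image of $\delta_{K_\q}$ has dimension $1$ if $\q\neq\p$ and $g+1$ if $\q=\p$. In case (2) the class of $c$ is non-trivial, and it lies in the image by Lemma \ref{kappa-lemma}.
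\end{proof}

\section{The local condition at $p$}

Here we determine the position of the image of $\delta_{K_\p}$ with respect to the unit filtration.

\subsection{Levels}

Set $V:=K_\p^\times/K_\p^{\times p}$ and $U^i:=1+\lambda^i\cO_\p$, and let $V^i$ be the image of $U^i$ in $V$. Since $U^1=\mu_p\times U^2$ and $(U^2)^p=U^{p+1}$, we have $V^1=U^1/U^{p+1}$. Thus, the groups $V/V^1$ and $V^i/V^{i+1}$ for $1\leq i\leq p$ have order $p$, and $V^{p+1}$ is trivial. By \eqref{vc-eq}, the class of $c$ generates $V/V^1$.

\begin{definition}
The \emph{level} of a non-trivial class $\varepsilon\in V^1$ is the integer $i\in\{1,\dots,p\}$ such that $\varepsilon\in V^i\smallsetminus V^{i+1}$.
\end{definition}

For example, $\zeta$ has level $1$ and $1+p$ has level $p-1$. Since $\bar\lambda=-\zeta^{-1}\lambda$, complex conjugation acts trivially on $V/V^1$ and by $(-1)^i$ on $V^i/V^{i+1}$. Therefore $\dim V^+=g+1$, and the non-trivial classes in $V^+\cap V^1$ have even level.

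\subsection{The image of the Kummer map}

\subsubsection{A disc on $C_s$} \label{disc-subsubsec}

The equation $u(1-u)^s=T$ has a unique solution $u(T)\in T\Z[[T]]$. For $w\in\bar\Q_p$ with $v(cw^p)>0$ we get a point
\[ Q(w):=\bigl(u(cw^p),w\bigr)\in C_s(\bar\Q_p). \]
The map $w\mapsto Q(w)$ is Galois-equivariant and identifies an open disc with the locus $v(u)>0$ on $C_s$; note that $Q(0)=P_0$.

\subsubsection{The CM type}

Define
\[ \Phi_s:=\bigl\{h\in\{1,\dots,p-1\}\;\big|\;h+\langle sh\rangle<p\bigr\}. \]
The sum $h+\langle sh\rangle$ is never $p$, and the sums attached to $h$ and $p-h$ add up to $2p$, so $\#\Phi_s=g$. The set $\Phi_s$ is the CM type of $J_s$, although we shall not use this fact. Note that $\Phi_1=\{1,\dots,g\}$. For $h\in\Phi_s$ set
\[ n_h:=\langle-mh\rangle=p-\langle mh\rangle. \]
These are $g$ distinct integers between $1$ and $p-1$. By \eqref{vc-eq}, we can choose $a_h\in K_\p^\times$ such that $b_h:=c^ha_h^p$ satisfies $v(b_h)=n_h$. If $w^h=a_h$, then $(cw^p)^h=b_h$, so $v(cw^p)>0$. We thus obtain a $K_\p$-rational divisor
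\begin{equation} \label{D-eq}
D_h:=\sum_{w^h=a_h}\bigl(Q(w)-P_0\bigr).
\end{equation}
Let us write $\cL_s\subset V$ for the image of $\delta_{K_\p}$.

\begin{theorem} \label{local-thm}
For every $h\in\Phi_s$, the class $\delta_{K_\p}(D_h)$ belongs to $V^1$ and has level $n_h$. These classes and the class of $c$ form a basis of $\cL_s$.
\end{theorem}

\begin{proof}
The product $\prod_{\eta^h=1}\bigl(1-u(\eta T)\bigr)$ has coefficients in $\Z$ and is invariant under $T\mapsto\eta T$, so it equals $N_h(T^h)$ for a power series $N_h$ over $\Z$ with constant term $1$. Since $p\nmid h$, as $w$ runs over the $h$-th roots of $a_h$ the element $cw^p$ runs over the $h$-th roots of $b_h$. Proposition \ref{kummer-prop} then gives
\[ \delta_{K_\p}(D_h)=N_h(b_h). \]
Write $-\log\bigl(1-u(T)\bigr)=\sum_{n\geq1}\beta_nT^n$. Then $\log N_h(T)=-h\sum_{n\geq1}\beta_{nh}T^n$, so the linear coefficient of $N_h$ is $-h\beta_h$. We apply Lagrange inversion to the equation $u=T(1-u)^{-s}$: it shows that $h\beta_h$ is the coefficient of $u^{h-1}$ in $(1-u)^{-1-sh}$, that is,
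\[ h\beta_h=\frac{(sh+1)(sh+2)\cdots(sh+h-1)}{(h-1)!}. \]
This integer is prime to $p$ because $\langle sh\rangle+h<p$. Hence $v\bigl(N_h(b_h)-1\bigr)=v(b_h)=n_h$, which proves the first assertion.

The class of $c$ lies in $\cL_s$ by Lemma \ref{kappa-lemma} and does not lie in $V^1$. Since the levels $n_h$ are distinct, we have found $g+1$ independent elements of $\cL_s$, and we conclude by part (3) of Lemma \ref{size-lemma}.
\end{proof}

\begin{definition}
We set $\nu(s,m):=\#\bigl\{h\in\Phi_s\mid\text{$\langle mh\rangle$ is odd}\bigr\}$.
\end{definition}

\begin{corollary} \label{plus-coro}
$\dim(\cL_s^+\cap V^1)=\nu(s,m)$ and $\dim\cL_s^+=\nu(s,m)+1$.
\end{corollary}

\begin{proof}
The space $\cL_s$ is stable under complex conjugation. By Theorem \ref{local-thm}, its graded pieces are $V/V^1$ and the $V^{n_h}/V^{n_h+1}$ for $h\in\Phi_s$, and $n_h$ is even precisely when $\langle mh\rangle$ is odd.
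\end{proof}

Since $\langle2h\rangle=2h$ for all $h\in\Phi_1$, we have
\begin{equation} \label{nu-eq}
\nu(1,2)=0.
\end{equation}

\section{Selmer and Shafarevich--Tate groups}

We now compare the local condition at $\p$ with the global units.

\subsection{The size of the Selmer group}

\subsubsection{Global classes}

Let $S$ be the set of primes of $K$ dividing $c$, so that $\#S=t(c)+1$. Let $K(S)\subset K^\times/K^{\times p}$ be the group of classes whose valuation is divisible by $p$ at every prime outside $S$. By Lemma \ref{size-lemma}, it contains $\Sel(J_s/K)$. Writing $\cO_S$ for the ring of $S$-integers, we have an exact sequence
\begin{equation} \label{KS-eq}
0\longrightarrow\cO_S^\times/\cO_S^{\times p}\longrightarrow K(S)\longrightarrow\Cl(\cO_S)[p]\longrightarrow0
\end{equation}
whose first term has dimension $g+t(c)+1$ and whose last term has dimension at most $\rho$.

Set $\cE:=\cO^\times/\cO^{\times p}\subset K(S)$. Every unit of $\cO$ is a power of $\zeta$ times a real unit (\cite[Proposition 1.5]{Was}), so $\cE^-$ is generated by $\zeta$ and $\dim\cE^+=g-1$. The $p$-th roots of the units that are $p$-th powers in $K_\p$ generate an unramified abelian extension of $K$, so class field theory gives
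\begin{equation} \label{kernel-eq}
\dim\ker(\cE\rightarrow V)\leq\rho.
\end{equation}

\subsubsection{Arbitrary primes}

\begin{theorem} \label{bound-thm}
$\rank_\Z J_s(\Q)+\dim\Sha(J_s/K)[\lambda]\leq t(c)+2\rho+1+\nu(s,m)$.
\end{theorem}

\begin{proof}
By \eqref{KS-eq}, the subspace $\cE^+$ has codimension at most $t(c)+2+\rho$ in $K(S)$. The intersection $\Sel(J_s/K)\cap\cE^+$ maps to $\cL_s^+\cap V^1$, so its dimension is at most $\nu(s,m)+\rho$ by Corollary \ref{plus-coro} and \eqref{kernel-eq}. Therefore $\dim\Sel(J_s/K)\leq t(c)+2\rho+2+\nu(s,m)$, and the theorem follows from \eqref{rank-eq} and \eqref{selmer-eq}.
\end{proof}

\subsubsection{Regular primes}

The next result is the counterpart for $p\mid c$ of Shu's dimension formula in \cite{Shu}.

\begin{theorem} \label{exact-thm}
Suppose that $p$ is regular, that every prime $\ell\neq p$ dividing $c$ has even order modulo $p$ and that at least one such $\ell$ satisfies $\ell^{p-1}\not\equiv1\pmod{p^2}$. Then
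\[ \dim\Sel(J_s/K)=t(c)+\nu(s,m). \]
Furthermore, $K(S)^-$ is generated by $\zeta$ and the map $K(S)^+\rightarrow V^+$ is surjective, with kernel of dimension $t(c)-1$.
\end{theorem}

\begin{proof}
Since $\rho=0$, we have $K(S)=\cO_S^\times/\cO_S^{\times p}$. Every prime in $S$ is fixed by complex conjugation, which therefore acts trivially on $\cO_S^\times/\cO^\times$. It follows that $K(S)^-=\cE^-$ is generated by $\zeta$ and that $\dim K(S)^+=g+t(c)$.

Fix a prime $\ell_0\neq p$ dividing $c$ with $\ell_0^{p-1}\not\equiv1\pmod{p^2}$. By \eqref{kernel-eq}, the space $\cE^+$ injects into $V^+$, and its image is killed by the norm map $V\rightarrow\Q_p^\times/\Q_p^{\times p}$. On the other hand, the norms $p^{p-1}$ and $\ell_0^{p-1}$ of $p$ and $\ell_0$ are independent in $\Q_p^\times/\Q_p^{\times p}$. The image of $K(S)^+$ thus has dimension at least $(g-1)+2=\dim V^+$. This proves the last sentence of the theorem.

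Let $\q\in S$ lie above a prime $\ell\neq p$ of order $2f$ modulo $p$. The subfield of $K_\q$ fixed by complex conjugation has a residue field of order $\ell^f\equiv-1\pmod p$, so all its units are $p$-th powers. Hence $(K_\q^\times/K_\q^{\times p})^+$ is generated by $c$, and by Lemma \ref{size-lemma} every class in $K(S)^+$ satisfies the local condition at $\q$. Consequently, $\Sel(J_s/K)^+$ is the inverse image of $\cL_s^+$ in $K(S)^+$. By Corollary \ref{plus-coro}, its dimension is $(t(c)-1)+(\nu(s,m)+1)$.

Finally, take $\ell=\ell_0$. Then $p^2\nmid\ell_0^{2f}-1$, so the unit $\zeta$ is not a $p$-th power in $K_\q$ and its class is not a power of the class of $c$. Thus, $\Sel(J_s/K)^-$ is trivial.
\end{proof}

\begin{remark}
Both extreme values of $\nu$ occur: besides \eqref{nu-eq}, one has $\nu(1,p-2)=g$.
\end{remark}

\subsection{Proof of Theorem A} \label{A-subsec}

In the rest of the article we take $s=1$ and write $C$, $J$, $\varphi$ for $C_1$, $J_1$, $\varphi_1$. The equation of $C$ can be written as $(1-2u)^2=4c(-w)^p+1$, so $C$ is the curve in Theorem A. Its hyperelliptic involution is $\iota(u,w):=(1-u,w)$, which fixes $P_\infty$ and exchanges $P_0$ and $P_1$.

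\subsubsection{Ranks and Shafarevich--Tate groups}

Part (1) follows from Theorem \ref{bound-thm} and \eqref{nu-eq}. In the situation of part (2) the prime $\ell$ is inert in $K$ and Theorem \ref{exact-thm} applies with $t(c)=1$. Hence $\dim\Sel(J/K)=1$. By \eqref{rank-eq} and \eqref{selmer-eq}, the group $J(K)$ is finite and $\Sha(J/K)[\lambda]=0$. It follows that $\Sha(J/K)[p^\infty]=0$, and then $\Sha(J/\Q)[p^\infty]=0$ because $p\nmid[K:\Q]$.

\subsubsection{Torsion}

It remains to show that $J(K)=\Z\kappa$. By Lemma \ref{kappa-lemma}, the class $\kappa$ generates $J(K)/\lambda J(K)$. By Nakayama's lemma, the $p$-primary part of $J(K)$ is $\cO\kappa=\Z\kappa$.

Let $q\notin\{p,\ell\}$ be a prime and let $A\in J(K)[q]$. The map $\psi(u,w):=(u,\sqrt[p]{c}\,w)$ is an isomorphism from $C$ to the curve $w^p=u(1-u)$, which has good reduction at $\ell$. The extension $K(\sqrt[p]{c})/K$ is totally ramified at $\ell$, so an inertia group of $K$ at $\ell$ contains an element $\sigma$ with $\sigma(\sqrt[p]{c})=\zeta\sqrt[p]{c}$. On the one hand $\sigma\psi(A)=\zeta\psi(A)$; on the other hand $\sigma$ fixes $\psi(A)$, by good reduction. So $A$ is killed by both $\lambda$ and $q$, whence $A=0$.

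Finally, $J[\ell]$ is a line over the field $\cO/\ell\cO$. If $J(K)[\ell]\neq0$, then $J[\ell]\subset J(K)$, so $\mu_\ell\subset K$ by the Weil pairing and $\ell=2$. In that case all Weierstrass points of $C$ are $K$-rational, so $4c$ is a $p$-th power in $K$, contrary to \eqref{vc-eq}.\hfill\qedsymbol

\section{Points of low degree: the rank zero case}

In this section we prove Theorem B. Except in Lemma \ref{location-lemma}, we work under the following

\begin{assumption} \label{main-ass}
The prime $p$ is regular and $c=p^2\ell^k$, where $1\leq k\leq p-1$ and the prime $\ell$ is a primitive root modulo $p^2$.
\end{assumption}

By Theorem A, we have $J(K)=\Z\kappa$.

\subsection{Extensions of the cyclotomic field} \label{relative-subsec}

\begin{theorem} \label{relative-thm}
If $P=(x:y:z)\in X_c(\bar\Q)$ and $z\neq0$, then $[K(P):K]>g$.
\end{theorem}

\begin{proof}
Suppose that $d:=[K(P):K]\leq g$. The Galois closure $M$ of $K(P)/K$ has degree dividing $d!$, which is prime to $p$, so $c$ is not a $p$-th power in $M$. In particular, $xy\neq0$. Let $D:=\sum_\sigma\varphi(\sigma P)$, where $\sigma$ runs over the $K$-embeddings of $K(P)$ into $M$. This is an effective $K$-rational divisor of degree $d$ that contains no cusp.

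The class of $P_0-P_\infty$ generates $J(K)$ and is the negative of the class of $P_1-P_\infty$. Hence there are $i\in\{0,1\}$, $0\leq n\leq g$ and a function $f$ on $C$ such that
\[ \dv(f)=\bigl(D+(g-d)P_\infty\bigr)-\bigl(nP_i+(g-n)P_\infty\bigr). \]
A function of degree at most $g$ on a hyperelliptic curve of genus $g$ is invariant under the hyperelliptic involution. Thus, $\dv(f)$ is $\iota$-invariant, and so is its non-cuspidal part $D$. Therefore $\varphi(P)=\iota\varphi(\sigma P)$ for some $\sigma$. By \eqref{phi-eq}, this gives $c(z/x)^p=\sigma(-y/x)^p$, so $c$ is a $p$-th power in $M$, a contradiction.
\end{proof}

\subsection{Extensions of the rationals} \label{absolute-subsec}

\subsubsection{Three lemmas}

We first locate the points of small degree $p$-adically. This step only uses the fact that $p\nmid m$.

\begin{lemma} \label{location-lemma}
Let $F\subset\bar\Q_p$ be an extension of $\Q_p$ of degree at most $p-2$ and let $(x:y:z)\in X_c(F)$ with $z\neq0$. Then $xy\neq0$ and $v(1+y/x)>1$. In particular, $v(cz^p/x^p)>0$.
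\end{lemma}

\begin{proof}
Let $e\leq p-2$ be the ramification index of $F$. The normalized valuation of $cz^p$ in $F$ is congruent to $em$ modulo $p$, so it is not divisible by $p$. Hence $v(cz^p)$ differs from $v(x^p)$ and from $v(y^p)$, which forces $v(x^p)=v(y^p)<v(cz^p)$. Thus, $(-y/x)^p$ reduces to $1$ in the residue field, and then so does $-y/x$. It follows that $v(1+y/x)\geq(p-1)/e>1$.
\end{proof}

On $C$ over $\bar\Q_p$ consider the function $W:=\gamma w$, which satisfies $W^p=u(1-u)$.

\begin{lemma} \label{sums-lemma}
Let $d<p$ and let $Q_1,\dots,Q_d\in C(\bar\Q_p)\smallsetminus\{P_\infty\}$ satisfy $\sum_iQ_i\sim dP_0$. Set $W_i:=W(Q_i)$ and suppose that $v(W_i)\geq\theta>0$ for all $i$. Then
\[ v\Bigl(\sum_{i=1}^dW_i^h\Bigr)\geq(p+h)\theta\qquad\text{for $1\leq h\leq g$}. \]
\end{lemma}

\begin{proof}
Since $pP_0\sim pP_\infty$, there is a function $f$ with divisor $\sum_iQ_i+(p-d)P_0-pP_\infty$. By Riemann--Roch, the functions with polar divisor at most $pP_\infty$ are spanned by $1,W,\dots,W^g,u$, whose poles have orders $0,2,\dots,2g,p$. After scaling, we can write $f=u-B(W)$ for a polynomial $B$ of degree at most $g$, and $B(0)=0$ because $f(P_0)=0$. Now
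\[ f\cdot(f\circ\iota)=W^p-B(W)+B(W)^2 \]
is a monic polynomial of degree $p$ in $W$, and it has the same divisor as $W^{p-d}\prod_i(W-W_i)$. Let $e_j$ be the $j$-th elementary symmetric function of the $W_i$, with $e_j=0$ for $j>d$. We obtain
\begin{equation} \label{B-eq}
B(T)^2-B(T)=G(T),\qquad\text{where }G(T):=\sum_{j=1}^d(-1)^je_jT^{p-j}.
\end{equation}
For a power series $H=\sum_nc_nT^n$ over $\bar\Q_p$, set $v_\theta(H):=\inf_n\bigl(v(c_n)+n\theta\bigr)$. Since $v(e_j)\geq j\theta$, we have $v_\theta(G)\geq p\theta$. As $B(0)=G(0)=0$, equation \eqref{B-eq} expresses $B=-G+G^2-2G^3+\cdots$ as a power series in $G$ with integer coefficients and no constant term. Hence $v_\theta(B)\geq p\theta$ and $v_\theta(B^2)\geq2p\theta$.

If $1\leq j\leq g$, then $p-j>\deg B$, so $(-1)^je_j$ is the coefficient of $T^{p-j}$ in $B^2$. Therefore
\[ v(e_j)\geq2p\theta-(p-j)\theta=(p+j)\theta. \]
The lemma follows because $\sum_iW_i^h$ is an integral linear combination of products $e_{j_1}\cdots e_{j_n}$ with $j_1+\dots+j_n=h$.
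\end{proof}

\begin{lemma} \label{gap-lemma}
Let $d<p$ and let $\alpha_1,\dots,\alpha_d\in\bar\F_p$ be not all zero. Set $S_n:=\sum_i\alpha_i^n$. If $S_h=S_{p+h}=0$ for $1\leq h\leq g$, then $d>(3p-1)/4$.
\end{lemma}

\begin{proof}
Write $\prod_i(1-\alpha_iT)=1+R(T)$ and let $aT^j$ be the lowest non-zero term of $R$, so that $1\leq j\leq d<p$. Then
\[ \sum_{n\geq1}S_nT^n=-\frac{TR'}{1+R}\equiv-TR'+TRR'\pmod{T^{3j}}. \]
In particular, $S_j=-ja\neq0$, so $j>g$ and $2j\geq p+1$. The polynomial $TR'$ has degree less than $2j$, hence $S_{2j}=ja^2\neq0$. It follows that $2j>p+g$, and then $d\geq j>(3p-1)/4$.
\end{proof}

\subsubsection{Proof of Theorem B}

The case $[L(\zeta):K]\leq g$ is Theorem \ref{relative-thm}. Suppose that $P\in X_c(\bar\Q)$ has $z\neq0$ and degree $d\leq(3p-1)/4$ over $\Q$. Since $p\geq5$, we have $d\leq p-2$. By Lemma \ref{location-lemma}, the conjugates of $P$ in $X_c(\bar\Q_p)$ can be written as $(1:-\eta_i:z_i)$ for $1\leq i\leq d$, with $z_i\neq0$ and $v(1-\eta_i)>1$. Put $\xi_i:=\gamma z_i$, so that $\xi_i^p=1-\eta_i^p$. We number the conjugates so that $\theta:=v(\xi_1)$ is the least of the $v(\xi_i)$; note that $\theta>0$.

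Let $\varphi'(x:y:z):=\varphi(y:x:z)$. Let $D$ and $D'$ be the sums of the images of the conjugates of $P$ under $\varphi$ and $\varphi'$, respectively. By Proposition \ref{kummer-prop} and \eqref{phi-eq}, the map $\delta_K$ sends the class of $D-dP_0$ to the $p$-th power of the rational number $\prod_i\eta_i$. On the other hand, $\delta_K$ is injective on $J(K)=\Z\kappa$ by Lemma \ref{kappa-lemma}. Therefore $D\sim dP_0$, and in the same way $D'\sim dP_0$.

By \eqref{phi-eq}, the values of $W$ on $D$ are the $\xi_i\eta_i$ and its values on $D'$ are the $-\xi_i\eta_i^{-2}$. Lemma \ref{sums-lemma} gives
\begin{equation} \label{two-eq}
v\Bigl(\sum_i\xi_i^h\eta_i^h\Bigr)\geq(p+h)\theta,\qquad v\Bigl(\sum_i\xi_i^h\eta_i^{-2h}\Bigr)\geq(p+h)\theta
\end{equation}
for $1\leq h\leq g$. Let $\alpha_i\in\bar\F_p$ be the reduction of $\xi_i/\xi_1$, so that $\alpha_1=1$. Dividing the first sum in \eqref{two-eq} by $\xi_1^h$ and reducing, we find $\sum_i\alpha_i^h=0$.

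Now write $a\approx b$ to mean $v(a/b-1)>0$, and put $\epsilon_i:=1-\eta_i$. Since $v(\epsilon_i^{p-1})>v(p)$, we have $\xi_i^p=1-(1-\epsilon_i)^p\approx p\epsilon_i$. Since $p\nmid3h$, we also have $\eta_i^{-2h}-\eta_i^h\approx3h\epsilon_i$. Thus,
\[ \xi_i^h\bigl(\eta_i^{-2h}-\eta_i^h\bigr)\approx\frac{3h}{p}\,\xi_i^{p+h}. \]
Multiply the difference of the two sums in \eqref{two-eq} by $p/(3h\xi_1^{p+h})$. The result has positive valuation by \eqref{two-eq}, and by the last formula it reduces to $\sum_i\alpha_i^{p+h}$. Hence this sum vanishes too, for $1\leq h\leq g$. Lemma \ref{gap-lemma} now gives $d>(3p-1)/4$, a contradiction.\hfill\qedsymbol

\section{Points of low degree: other powers of $p$} \label{other-sec}

We drop Assumption \ref{main-ass} and prove Theorem C. The method combines Faddeev's descent with $p$-adic integration, as McCallum did for rational points on the untwisted Fermat curve (\cite{McC94}). The use of power sums near a cusp is familiar from the work of Kamienny (\cite{Kam}) and Siksek (\cite{Sik}) on symmetric powers of curves.

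\subsection{Abelian integrals and levels}

\subsubsection{The logarithm}

The forms $\omega_h:=w^{h-1}dw/(1-2u)$ for $1\leq h\leq g$ are a basis of the regular differentials on $C$. Abelian integration of $\omega_h$ is a continuous homomorphism $\Log_h:J(K_\p)\rightarrow K_\p$. By functoriality, $\Log_h(\lambda A)=(1-\zeta^h)\Log_h(A)$. Moreover, on an open disc contained in the curve, abelian integrals are computed by termwise integration (see, \emph{e.g.}, \cite[\S3]{KRZB}).

On the disc of \S\ref{disc-subsubsec} one has $(1-2u)^{-1}=\sum_{n\geq0}\binom{2n}{n}(cw^p)^n$. Consequently, if $D=\sum_{i=1}^d\bigl(Q(w_i)-P_0\bigr)$ is a $K_\p$-rational divisor and $\pi_n:=\sum_i(\gamma w_i)^n$, then
\begin{equation} \label{log-eq}
\gamma^h\Log_h(D)=\sum_{n\geq0}\binom{2n}{n}\frac{\pi_{h+np}}{h+np}.
\end{equation}
All the denominators here are prime to $p$. For $A\in J(K_\p)$ define
\[ \mu(A):=\min_{1\leq h\leq g}p\,v\bigl(\gamma^h\Log_h(A)\bigr)=\min_{1\leq h\leq g}\Bigl(h\,v(c)+p\,v\bigl(\Log_h(A)\bigr)\Bigr)\in\Z\cup\{\infty\}. \]
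This function is ultrametric, is unchanged by adding torsion points or multiplying by integers prime to $p$, and satisfies $\mu(\lambda A)=\mu(A)+p$.

\begin{lemma} \label{dominant-lemma}
Let $D$ be as above, with $1\leq d\leq g$ and all $w_i\neq0$. Then $\mu(D)=p\min_{1\leq n\leq d}v(\pi_n)$. This number is finite and congruent to $-mh$ modulo $p$ for some $h\in\{1,\dots,d\}$.
\end{lemma}

\begin{proof}
The elementary symmetric functions $e_1,\dots,e_d$ of the $\gamma w_i$ have positive valuation, and $e_d\neq0$. By Newton's identities, $\theta:=\min_{1\leq n\leq d}v(\pi_n)$ is finite. For $n>d$ one has $\pi_n=\sum_{j=1}^d(-1)^{j-1}e_j\pi_{n-j}$, so $v(\pi_n)>\theta$ by induction. By \eqref{log-eq}, it follows that $v\bigl(\gamma^h\Log_h(D)\bigr)\geq\theta$, with equality precisely when $h\leq d$ and $v(\pi_h)=\theta$. For such an $h$ we get $\mu(D)=p\theta\equiv h\,v(c)\equiv-mh\pmod p$.
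\end{proof}

\subsubsection{Comparison with the Kummer map}

\begin{proposition} \label{level-prop}
Let $A\in J(K_\p)$ and suppose that $\delta_{K_\p}(A)=c^j\varepsilon$ with $j\in\Z$ and $\varepsilon\in V^1$ non-trivial. Then $\mu(A)$ is the level of $\varepsilon$.
\end{proposition}

\begin{proof}
For the divisor $D_h$ in \eqref{D-eq} we have $\pi_n=0$ for $1\leq n<h$ and $\pi_h=h\gamma^ha_h$. By Lemma \ref{dominant-lemma}, $\mu(D_h)=v(b_h)=n_h$. By Theorem \ref{local-thm} and Lemma \ref{kappa-lemma}, every element of $J(K_\p)$ can be written as
\begin{equation} \label{expansion-eq}
r_0\kappa+\sum_{h=1}^gr_hD_h+\lambda A',\qquad0\leq r_h<p,\quad A'\in J(K_\p).
\end{equation}
The infimum $\mu_0$ of $\mu$ on the compact group $J(K_\p)$ is finite, and \eqref{expansion-eq} shows that $\mu_0\geq\min\{1,\mu_0+p\}$. Hence $\mu_0\geq1$, so that $\mu(\lambda A')>p$ for all $A'$. Now write $A$ in the form \eqref{expansion-eq}; then $\varepsilon=\prod_h\delta_{K_\p}(D_h)^{r_h}$. The $n_h$ are distinct and less than $p$, so both $\mu(A)$ and the level of $\varepsilon$ are equal to the least $n_h$ with $r_h\neq0$.
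\end{proof}

\subsection{Proof of Theorem C}

Let $p$ be regular and let $c=p^m\ell^k$, with $\ell$ a primitive root modulo $p^2$ and $0\leq k\leq p-1$. Part (1) is vacuous for $m>p-3$, so we may keep our convention that $1\leq m\leq p-1$.

The map $K(S)\rightarrow V$ is injective and $K(S)^-$ is generated by $\zeta$. For $k\neq0$ this follows from Theorem \ref{exact-thm}, since $t(c)=1$ and $\zeta$ is non-trivial in $V^-$. For $k=0$ it holds because $K(S)$ is contained in the corresponding group for $k=1$.

Suppose that $P\in X_c(\bar\Q)$ has $z\neq0$ and degree $d\leq g$ over $\Q$. Let $A\in J(\Q)$ be the class of $\sum_\sigma\bigl(\varphi(\sigma P)-P_0\bigr)$, the sum being taken over the conjugates of $P$. By Lemma \ref{location-lemma}, this divisor is of the kind considered in Lemma \ref{dominant-lemma}. Hence $A$ has infinite order and $\mu(A)\equiv-mh\pmod p$ for some $h\in\{1,\dots,d\}$.

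Since $J(K)$ is finitely generated, there are $n\geq0$ and $A'\in J(K)$ such that $A-\lambda^nA'$ is torsion and $A'\notin\lambda J(K)+J(K)_{\mathrm{tors}}$. By Lemma \ref{kappa-lemma}, the class $\delta_K(A')\in K(S)$ is not a power of $c$, and by injectivity the same is true of its image in $V$. Thus, $\delta_{K_\p}(A')=c^j\varepsilon$, where $\varepsilon\in V^1$ is non-trivial and lies in the image of $K(S)$. As $\mu(A')=\mu(A)-np$, Proposition \ref{level-prop} shows that
\[ \text{$\varepsilon$ has level $p-\langle mh\rangle$.} \]
On the other hand, $\varepsilon$ is the product of a power of $\zeta$ and a class in $V^+\cap V^1$. So either $\varepsilon$ has level $1$, or $\varepsilon\in V^+$ and its level is even.

In part (1), $m$ is even and $mh\leq md\leq p-3$. Then $p-\langle mh\rangle$ is odd and at least $3$, which is a contradiction.

In part (2), $c=p$ and $h\in\{1,2\}$. If $h=2$, then the level is $p-2$, which is again odd and at least $3$. If $h=1$, then $\varepsilon$ generates the line $V^+\cap V^{p-1}$, which contains the class of $1+p$. The norm of $1+p$ is not a $p$-th power in $\Q_p$, so $\varepsilon$ has non-trivial norm in $\Q_p^\times/\Q_p^{\times p}$. But here $K(S)$ is generated by $p$ and $\cE$, so $\varepsilon\in V^1$ comes from a global unit and has trivial norm. This contradiction completes the proof.\hfill\qedsymbol

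\begin{remark}
Part (2) of Theorem C does not extend to all powers of $p$. For example, if $\alpha=(1+\sqrt{-7})/2$, then $\alpha^7-\bar\alpha^7=7\sqrt{-7}$, so $(\alpha,-\bar\alpha,1/\sqrt{-7})$ is a solution of $x^7+y^7=7^5z^7$. This agrees with the proof above, since $\langle5h\rangle$ is odd for $h\in\{1,2\}$ when $p=7$.
\end{remark}

\end{document}
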